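\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\TNS}{TNS}
\DeclareMathOperator{\cut}{cut}
\newcommand{\TT}{{T\!T}}
\newcommand{\pr}{\mathfrak{p}}
\newcommand{\un}[1]{\langle #1\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}
\title{Flattenings do not decide containments of tensor formats}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{tensor formats, tensor network states, TT format, asymptotic spectrum, CAT(0) spaces}
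\subjclass[2020]{15A69 (primary); 68Q17, 53C23 (secondary)}

\begin{abstract}
A tensor format is specified by a graph, and its cost is measured by the bond dimension $r$.
Hackbusch and Landsberg asked how this cost changes when the graph is replaced by another one.
If the new graph is a tree, the answer is determined by ranks of flattenings.
We prove that for graphs with loops flattenings miss the answer by an unbounded power of $r$.
There are graphs with $n$ vertices and maximum degree $4$ on which flattenings allow every tensor train of rank $r$ to be written with bond dimension $r^{O(1)}$, while bond dimension $r^{(\log n)^{1/4-o(1)}}$ is necessary for every $r\ge2$.
The obstruction is a new family of points in Strassen's asymptotic spectrum.
We build them from the recently discovered Euclidean ones by a gluing theorem.
\end{abstract}
\maketitle

\section{Introduction}

Tensors with many factors are too large to be stored entry by entry, so in numerical analysis and in physics they are kept in a \emph{tensor format} \cite{Hac,LQY,YL}.
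Many formats are in use, and one would like to know the cost of passing from one to another.

More precisely, let $H$ be a graph on $\{1,\dots,n\}$ and let $V_1,\dots,V_n$ be complex vector spaces.
Put an index with $r$ values on every edge.
At the vertex $i$ put a vector of $V_i$ depending on the indices of the incident edges, take the tensor product, and sum over all indices.
The closure of the set of resulting tensors is the \emph{variety of tensor network states}
\[
  \TNS(H,r)\subset V_1\otimes\dots\otimes V_n
\]
of \emph{bond dimension} $r$.
The \emph{flattening} of a tensor along $S\subset\{1,\dots,n\}$ is the induced map $\bigotimes_{i\in S}V_i^*\to\bigotimes_{i\notin S}V_i$.
As in \cite{BBM}, the variety $\TT(r,n)$ of \emph{tensor trains} consists of the tensors whose flattenings along all the sets $\{i\}$ and $\{1,\dots,i\}$ have rank at most $r$.

Hackbusch and Landsberg posed the problem of comparing formats.
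Buczy\'nska, Buczy\'nski and Micha{\l}ek \cite{BBM} solved it for tensor trains and the hierarchical format, proving a conjecture of Hackbusch.
Other pairs of trees are treated in \cite{Buc,GH}.
These works rest on the fact that a tree format is defined by ranks of flattenings.
Say that a variety $A$ \emph{passes the flattening test} for a variety $B$ if, along every $S$, the maximal rank of the flattening on $A$ is at most that on $B$.
This is necessary for $A\subset B$, and it is sufficient when $B$ is a tree format.
It is natural to ask whether the test remains accurate, at least up to a polynomial, in the presence of loops.

\begin{question}
Suppose that $\TT(r,n)$ passes the flattening test for $\TNS(H,s)$.
Is it contained in $\TNS(H,s^{K})$, with $K$ an absolute constant, at least for large $r$?
\end{question}

Our main result is a negative answer.

\begin{thm}\label{thm_main}
There are constants $c,K>0$ and, for infinitely many $n$, a graph $H_n$ on $\{1,\dots,n\}$ of maximum degree $4$, such that whenever $r\ge2$ and $\dim V_i\ge r$ for all $i$:
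\begin{enumerate}
\item $\TT(r,n)$ passes the flattening test for $\TNS(H_n,r^K)$;
\item $\TT(r,n)$ is not contained in $\TNS(H_n,r')$ for any
\[
   r'<r^{\,c(\log n)^{1/4}(\log\log n)^{-1/2}}.
\]
\end{enumerate}
\end{thm}

The failure is not caused by a shortage of parameters.
The tensor train that does not fit is simply the product of $n/2$ identity matrices.

The loss is always at most logarithmic.
Write $\cut_G(S)$ for the number of edges of $G$ leaving $S$.
If the spaces $V_i$ are large, then $\TNS(G,r)$ passes the flattening test for $\TNS(H,r)$ exactly when $\cut_G\le\cut_H$.

\begin{prop}\label{prop_upper}
If $G$ and $H$ are graphs on $n$ vertices with $\cut_G\le\cut_H$, then $\TNS(G,r)\subset\TNS(H,r^{O(\log n)})$ for all large $r$.
\end{prop}

On the other hand, a loss in the exponent occurs already on five vertices.

\begin{prop}\label{prop_five}
Let $H=K_{2,3}$ and let $G$ be its complement, an edge and a triangle.
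Then $\cut_G\le\cut_H$.
However, if $r\ge2$ and $\dim V_i\ge r^2$, then $\TNS(G,r)\not\subset\TNS(H,r')$ for $r'<r^{\sqrt{10}/3}$.
\end{prop}

Obstructions that persist for large $r$ come from Strassen's asymptotic spectrum \cite{Str}.
A spectral point assigns a length to every pair of vertices, and containment forces an inequality between the total lengths of the two graphs.
If this metric is a positive combination of cut metrics, then the inequality already follows from $\cut_G\le\cut_H$.
This is the case for the quantum functionals of \cite{CVZ}.

Recently OpenAI \cite{OAI2} found spectral points with Euclidean metrics, and showed that all spectral metrics are nonpositively curved.
It is now known that flattenings do not determine the asymptotic \emph{rank} of tensors given by graphs; see \cite{WCLG}, and \cite{ZRL} for related decompositions.
But Euclidean metrics, and the three-point metrics which give the lower bounds of \cite{WCLG}, are again combinations of cut metrics.
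So they give nothing beyond flattenings for our question.

We show that two copies of a spectral metric can be glued along a suitable subset (Theorem~\ref{thm_double}).
Starting from Euclidean space and gluing repeatedly, we reach metrics which are far from all combinations of cuts.
The results that we take from \cite{OAI2} are collected in Theorem~\ref{thm_oai}.

Section~\ref{sec_def} contains the definitions and the quoted theorems.
Proposition~\ref{prop_upper} is proved in Section~\ref{sec_cont}.
The new spectral points are constructed in Sections~\ref{sec_add}--\ref{sec_unfold}.
Theorem~\ref{thm_main} and Proposition~\ref{prop_five} are proved in Section~\ref{sec_main}.

\section{Definitions}\label{sec_def}

We work over $\C$.
A \emph{tensor on} a finite set $S$ is an element of a product $\bigotimes_{x\in S}V_x$ of finite dimensional spaces, called its \emph{legs}.
We also regard it as a tensor on any larger set, by adding legs of dimension one.
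A \emph{restriction} of $T$ is its image under a linear map on each leg, and a \emph{degeneration} is a limit of restrictions.
For tensors on $S$ we write $\boxtimes$ and $\oplus$ for the legwise tensor product and direct sum.

\begin{df}[Labels and graph tensors]
The \emph{label} of size $N$ on $S$ is $\un{N}_S=\sum_{i=1}^N\bigotimes_{x\in S}e_i$.
For a graph $G$, possibly with multiple edges, $T_G(r)$ is the $\boxtimes$-product of the tensors $\un{r}_{\{x,y\}}$ over all edges $xy$.
\end{df}

Thus $\TNS(G,r)$ is the set of degenerations of $T_G(r)$ in $V_1\otimes\dots\otimes V_n$.

A \emph{spectral point} on $S$, for $|S|\ge2$, is a nonnegative function $F$ on tensors which is additive under $\oplus$, multiplicative under $\boxtimes$, does not increase under restriction, and satisfies $F(\un{N}_S)=N$.
It does not increase under degeneration either \cite{Str}.

\begin{thm}[Strassen \cite{Str}, see also \cite{WZ}]\label{thm_strassen}
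Let $\preceq$ be a preorder on tensors on $S$ which is compatible with $\oplus$ and $\boxtimes$.
Suppose that $T\preceq T'$ whenever $T$ is a restriction of $T'$, and that $\un{M}_S\preceq\un{N}_S$ only if $M\le N$.
Let $F$ range over the $\preceq$-monotone spectral points.
\begin{enumerate}
\item If $F(T)\le F(T')$ for all $F$, then $T^{\boxtimes s}\preceq\un{2^{o(s)}}_S\boxtimes T'^{\boxtimes s}$.
\item If $\un{2}_S\preceq T$, then $\min_F F(T)=\sup\{N^{1/s}:\un{N}_S\preceq T^{\boxtimes s}\}$.
\end{enumerate}
\end{thm}

The following language comes from \cite{OAI2}.

\begin{df}[Price systems]
A \emph{price system} on a set $X$ assigns a number $\pr(T)$ to each nonzero tensor $T$ on a finite subset of $X$.
This number is unchanged by adding legs of dimension one, and it vanishes for tensors on a single point.
On each finite $S$ with $|S|\ge2$ we require $\pr=\Delta(S)\log F_S$, for a spectral point $F_S$ and a constant $\Delta(S)\ge0$.
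We put $\pr(0)=-\infty$, $\Delta(\{x\})=0$ and $d(x,y)=\Delta(\{x,y\})$.
For a graph $G$ with vertices in $X$, we write $d(G)$ for the total length of its edges.
\end{df}

We will use five elementary properties.
\begin{enumerate}
\item[(P1)] Prices add under $\boxtimes$ and do not increase under degeneration.
We have $\pr(\un{N}_S)=\Delta(S)\log N$.
A sum is a restriction of the direct sum, so for tensors on $S$
\[
  \pr(T_1+\dots+T_m)\le\max_i\pr(T_i)+\Delta(S)\log m .
\]
\item[(P2)] Moving a leg of dimension $N$ from $x$ to $y$ changes the price by at most $d(x,y)\log N$, since it can be done by contracting with $\un{N}_{\{x,y\}}$.
In particular $d$ is a pseudometric.
The function $\Delta$ is monotone, and $\Delta(S)\le\sum_{y\in S}d(x,y)$ for any $x$.
\item[(P3)] A price system can be multiplied by a positive constant.
It can be pulled back along any map $Y\to X$, by merging legs with the same image.
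\item[(P4)] If $F$ is a spectral point on a finite set $X$, then $\log F$ is a price system.
Only additivity on a subset $S$ needs a proof.
With $\oplus$ taken on $S$, the tensor $(T\oplus T')^{\boxtimes t}$ is a sum of $t+1$ tensors isomorphic to $\un{\binom ti}_S\boxtimes T^{\boxtimes i}\boxtimes T'^{\boxtimes(t-i)}$, and it restricts to each of them.
Apply $F$ and let $t\to\infty$.
\item[(P5)] Consider a net of price systems on subsets of $X$, such that every finite subset is eventually included and every distance is eventually bounded.
Then a subnet converges pointwise to a price system on $X$.
Indeed $0\le\pr(T)\le\Delta(S)\log\operatorname{rank}(T)$, so Tychonoff's theorem applies.
\end{enumerate}

For a finite set $S\subset\R^k$ let $W(S)=\sqrt{2\pi}\,\E\max_{x\in S}\langle g,x\rangle$, where $g$ is a standard Gaussian vector.
We use the next theorem in the form recorded in \cite[\S2.2]{ZRL} for (1) and (2), and in \cite[\S2.3]{WCLG} for (3).

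\begin{thm}[{OpenAI \cite[Theorems 1.1, 5.3 and 4.3]{OAI2}}]\label{thm_oai}
\leavevmode
\begin{enumerate}
\item For every $k$ there is a price system on $\R^k$ for which $d$ is the Euclidean distance.
\item Every such system satisfies $\Delta=W$.
\item For every price system on a finite set, the metric space defined by $d$ embeds isometrically in a $\mathrm{CAT}(0)$ space.
\end{enumerate}
\end{thm}

For $\mathrm{CAT}(0)$ spaces we refer to \cite[Chapters II.1 and II.2]{BH}.
In such a space midpoints are unique, the distance is jointly convex, and local geodesics are geodesics.
Each point has a unique nearest point in a nonempty complete convex set.
Two isometric copies of $\R^k$ at bounded distance from each other bound a convex \emph{slab} isometric to $\R^k\times[0,D]$ \cite[II.2.12, II.2.13]{BH}.

\section{Containments of varieties of tensor network states}\label{sec_cont}

We begin with the easy direction.

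\begin{proof}[Proof of Proposition~\ref{prop_upper}]
By the approximate max-flow min-cut theorem \cite{LLR,AR}, each edge of $G$ can be replaced by a convex combination of paths in $H$ so that every edge of $H$ has load at most $\kappa=O(\log n)$.
Along a path of weight $\lambda$ send a bond of dimension $\lceil r^\lambda\rceil$.
This shows that $T_G(r)$ is a restriction of $T_H(r')$, with $r'$ at most $r^\kappa$ times a constant independent of $r$.
\end{proof}

In the other direction, (P1) gives the following obstruction, for every price system on the set of vertices:
\begin{equation}\label{eq_obstruction}
  \text{if $T_G(r)$ is a degeneration of $T_H(r')$, then } d(G)\log r\le d(H)\log r'.
\end{equation}
The next lemma reduces Theorem~\ref{thm_main} to a statement about graphs of arbitrary degrees.

\begin{lemma}\label{lem_reduction}
Let $G$ and $H$ be graphs on a set $U$ with a price system.
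Suppose that $H$ is connected, has minimum degree at least $2$, and that $\cut_G\le40\cut_H$.
Put $n=4(|E(G)|+|E(H)|)$.
Then there is a graph $H'$ on $\{1,\dots,n\}$ of maximum degree $4$ such that, if all $\dim V_i\ge r$:
\begin{enumerate}
\item $\TT(r,n)$ passes the flattening test for $\TNS(H',r^K)$, where $K$ is an absolute constant;
\item $\TT(r,n)\subset\TNS(H',r')$ implies $d(G)\log r\le d(H)\log r'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G_1$ consist of two copies of each edge of $G$ and of $H$, and choose an Euler circuit of $G_1$.
Number the two ends of its $i$-th edge by $2i-1$ and $2i$, in the order of travel.
Let $\pi\colon\{1,\dots,n\}\to U$ send each end to its vertex.
The fibres of $\pi$ have even size at least $4$.
On each fibre put a cubic graph with edge expansion at least an absolute constant $\epsilon>0$; these exist by \cite{Bol}.
For each edge of $H$, join the two ends of one of its copies.
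This defines $H'$.

The product of the tensors $\un{r}_{\{2i-1,2i\}}$ lies in $\TT(r,n)$.
Pull the price system back along $\pi$.
The matching $\{2i-1,2i\}$ then has length $d(G_1)\ge d(G)$, and $H'$ has length $d(H)$.
So (2) follows from \eqref{eq_obstruction}.

Let $L$ be the path $1,2,\dots,n$.
Given $S$, let $S_0\subset U$ be the set of points at least half of whose fibre lies in $S$.
By expansion, $z=|S\triangle\pi^{-1}(S_0)|$ is at most $\cut_{H'}(S)/\epsilon$.
Since $\pi(2i)=\pi(2i+1)$,
\[
 \cut_L(S)\le\cut_{G_1}(S_0)+2z\le82\cut_H(S_0)+2z\le82\cut_{H'}(S)+84z\le K\cut_{H'}(S)
\]
for a suitable integer $K$.

Now put $f=\min_{S'}\bigl(|S\triangle S'|+K\cut_{H'}(S')\bigr)$.
Flattening ranks are submultiplicative over disjoint unions and invariant under complements.
Hence a tensor in $\TT(r,n)$ has rank at most $r^{\cut_L(S')}$ along each $S'$, and so rank at most $r^f$ along $S$.
By the max-flow min-cut theorem, $H'$ contains $f$ paths from $S$ to its complement, with distinct endpoints, which use each edge at most $K$ times.
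Sending a bond of dimension $r$ along each of them gives a tensor in $\TNS(H',r^K)$ of rank $r^f$ along $S$.
This proves (1).
\end{proof}

\section{Adding points to a price system}\label{sec_add}

A \emph{contraction at} $Z$ of a tensor on $P\sqcup Z$ is the tensor on $P$ obtained by applying a linear form to each leg in $Z$.
The first lemma says that if all contractions are cheap, then the new points can be placed so that the tensor itself is cheap.

\begin{lemma}\label{lem_extend}
Let $\pr$ be a price system on a finite set $P$.
Let $T_1,\dots,T_J$ be nonzero tensors on $P\sqcup Z$, and let $h_1,\dots,h_J\in\R$.
Suppose that for all integers $t_j\ge0$, every contraction at $Z$ of $T_1^{\boxtimes t_1}\boxtimes\dots\boxtimes T_J^{\boxtimes t_J}$ has price at most $\sum_jt_jh_j$.
Then $\pr$ extends to $P\sqcup Z$ so that $\pr(T_j)\le h_j$ for all $j$.
\end{lemma}

\begin{proof}
The hypothesis gives $h_j\ge0$, so if $\Delta(P)=0$ we may extend by zero.
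Otherwise rescale so that $\pr=\log F$ for a spectral point $F$.
For a tensor $T$ on $P\sqcup Z$, let $L(T)$ be the supremum of $F$ over the contractions of $T$ at $Z$.
Then $L$ is monotone under restriction and additive under $\oplus$.
Moreover $L(T_0\boxtimes T)=F(T_0)L(T)$ if $T_0$ is a tensor on $P$.

Declare $T\preceq T'$ if $L(T\boxtimes T'')\le L(T'\boxtimes T'')$ for all $T''$.
This preorder satisfies the assumptions of Theorem~\ref{thm_strassen}.
For $T_0$ on $P$, the power $T_0^{\boxtimes t}$ lies between the labels on $P\sqcup Z$ of sizes $\lfloor F(T_0)^t\rfloor$ and $\lceil F(T_0)^t\rceil$.
So every $\preceq$-monotone spectral point extends $F$.

Fix $s$.
For large $\Lambda$ choose integers $m_j\ge2$ with $\Lambda\le m_je^{sh_j}\le2\Lambda$.
Let $T$ be the direct sum, over all $j$, of $m_j$ copies of $T_j^{\boxtimes s}$.
Expanding and using the hypothesis, we get $L(T^{\boxtimes t})\le(2J\Lambda)^t$.
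Since $\un{N}\preceq T^{\boxtimes t}$ implies $N\le L(T^{\boxtimes t})$, Theorem~\ref{thm_strassen}(2) gives an extension $F'$ of $F$ with $F'(T)\le2J\Lambda$.
Thus $F'(T_j)\le(2J)^{1/s}e^{h_j}$ for all $j$.
Let $s\to\infty$ and use (P4) and (P5).
\end{proof}

If $T$ has $k$ legs, write $\pr(T;x_1,\dots,x_k)$ for its price when they are placed at $x_1,\dots,x_k$.
Geodesic extensions on which the prices of labels are convex appear in \cite{OAI2}.
We include a proof of the version we need.

\begin{prop}\label{prop_convex}
Let $\pr$ be a price system on $X$.
\begin{enumerate}
\item If $m_i$ is a metric midpoint of $x_i$ and $y_i$ for each $i$, then $\pr(T;m)\le\frac12\pr(T;x)+\frac12\pr(T;y)$.
\item After identifying points at distance zero, $\pr$ extends to a set which is a complete $\mathrm{CAT}(0)$ space for the distance $d$.
\end{enumerate}
\end{prop}

\begin{proof}
Take new points $Z=\{z_1,\dots,z_k\}$.
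Consider the tensor $T$ placed at $Z$, and the labels of size $2$ on all $\{z_i,x_i\}$ and $\{z_i,y_i\}$.
For each of these tensors, let $h_j$ be the average of its two prices under the substitutions $z=x$ and $z=y$.
A contraction at $Z$ is a restriction of the result of either substitution, so Lemma~\ref{lem_extend} applies to every finite $P$ containing the $x_i$ and $y_i$.
By (P5) we get an extension to $X\sqcup Z$ in which $z_i$ is a midpoint of $x_i$ and $y_i$, and $\pr(T;z)\le\frac12\pr(T;x)+\frac12\pr(T;y)$.
By Theorem~\ref{thm_oai}(3) midpoints are unique, so $d(z_i,m_i)=0$.
Now (1) follows from (P2).

The construction of $z_i$ did not use $m_i$, so by transfinite induction we can extend $\pr$ until every pair has a midpoint.
By (P2) the prices pass to the metric completion.
It is $\mathrm{CAT}(0)$ by Theorem~\ref{thm_oai}(3) and the four-point criterion \cite[II.1.11]{BH}.
\end{proof}

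We also need submodularity of $\Delta$.
The proof adapts the separation trick of \cite[Proposition~3.1]{OAI1}.

\begin{lemma}\label{lem_submodular}
If $\emptyset\ne S\subset S'$, then $\Delta(S'\cup\{c\})-\Delta(S')\le\Delta(S\cup\{c\})-\Delta(S)$.
\end{lemma}

\begin{proof}
We may assume $c\notin S'$.
Put $N=(|S|+2)M$ and consider $\un{M}_{S'}\boxtimes\un{N}_{S\cup\{c\}}$.
Call the value of the first label $w\in\{1,\dots,M\}$.
Apply the Fourier transform to every leg of the second label, and shift the index at one point of $S$ by $w$.
The second factor becomes the sum over all indices $(p_v)_{v\in S}$, and $h$ at $c$, with $\sum_vp_v+h\equiv w \pmod N$.
Restrict to $|p_v|\le M$ and $1\le h\le M$.
The congruence becomes an equality of integers, so on the support
\[
  (h-w)^2=h^2-w^2+\sum_{v\in S}2wp_v .
\]
Each term on the right depends on the basis vector at a single point.
Scale the basis vectors by the corresponding powers of $\varepsilon$ and let $\varepsilon\to0$.
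Only the terms with $h=w$ survive.
We obtain $\un{M}_{S'\cup\{c\}}\boxtimes Q$, where $Q$ is the sum of $\bigotimes_ve_{p_v}$ over $|p_v|\le M$ with $\sum_vp_v=0$.

Let $M'=\lfloor M/|S|\rfloor$.
In the Fourier basis $\un{M'}_S$ is the sum over $0\le p_v<M'$ with $\sum_vp_v\in\{0,M',\dots,(|S|-1)M'\}$.
This is a sum of $|S|$ restrictions of $Q$, so $\pr(Q)\ge\Delta(S)\log M-O(1)$.
Compare prices, divide by $\log M$, and let $M\to\infty$.
\end{proof}

\section{Doubling}\label{sec_double}

The \emph{double} of $X$ along $C\subset X$ consists of two copies of $X$ identified along $C$.
We denote the two copies of a point $x$ by $x'$ and $x''$.
Our aim is a price system on the double in which $x'$ and $x''$ are as far apart as the triangle inequality allows.
This is an analogue, for tensors, of Reshetnyak's gluing theorem \cite[II.11.1]{BH}.
Convexity of $C$ is replaced by the following condition.

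\begin{df}[Rigid subsets]
Let $\pr$ be a price system on $X$.
A nonempty subset $C$ is \emph{rigid} if each point of $X$ has a nearest point in $C$, and the following holds.
Whenever $C_0\subset C$ is finite and nonempty, and $z$ is a point of an extension of $\pr$ with $\Delta(C_0\cup\{z\})=\Delta(C_0)$, we have $d(x,z)\ge d(x,C)$ for all $x\in X$.
\end{df}

Given a finite set $\Omega$ and vectors $u(\omega)\in\C^N$ for $\omega\in\Omega$, we call
\[
   R=\sum_{\omega\in\Omega}\Bigl(\bigotimes_{c\in C_0}e_\omega\Bigr)\otimes u(\omega),
\]
with the last leg at $x$, a \emph{reading} of $C_0$ at $x$ of dimension $N$.

\begin{lemma}\label{lem_reading}
Let $C$ be rigid, let $C_0\subset C$ be finite and nonempty, and let $x\notin C$ and $\delta>0$.
Then there is a reading with $N\ge2$ and
\[
  \pr(R)\ge\Delta(C_0)\log|\Omega|+(d(x,C)-\delta)\log N .
\]
\end{lemma}

\begin{proof}
Suppose there is none.
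Take a new point $z$ and put $T=\un{2^j}_{C_0\cup\{z\}}\boxtimes\un{2}_{\{z,x\}}$.
Every contraction of $T^{\boxtimes t}$ at $z$ is a reading with $|\Omega|=2^{jt}$ and $N=2^t$.
By Lemma~\ref{lem_extend} and (P5), there is an extension to $X\sqcup\{z\}$ with
\[
   j\bigl(\Delta(C_0\cup\{z\})-\Delta(C_0)\bigr)+d(z,x)\le d(x,C)-\delta .
\]
A limit of these extensions as $j\to\infty$ contradicts rigidity.
\end{proof}

\begin{thm}[Doubling]\label{thm_double}
Let $C$ be a rigid subset for a price system on $X$.
Then the double of $X$ along $C$ has a price system in which both copies of $X$ keep their distances, and the distance from $x'$ to $x''$ is $2d(x,C)$ for every $x$.
\end{thm}

The idea is the following.
If there is no such system, then the bonds $x'x''$ can be produced by networks that are too short.
We take many copies of these networks and reconnect their two halves by a permutation known only on $C$.
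This costs just a label on $C$.
But the permuted bonds yield readings of that label at both ends, and readings are expensive.
The construction is similar in spirit to the copy lemma of information theory \cite{ZY}.

\begin{proof}
Let $P\subset X$ be a finite set which contains, with each point, a nearest point of $C$.
Put $C_0=P\cap C$, and let $\widetilde P$ be the double of $P$ along $C_0$.
Define $d_0$ on $\widetilde P$ to be $d$ on each copy, and put $d_0(x',y'')=\min_{c\in C_0}\bigl(d(x,c)+d(c,y)\bigr)$.
Let $G_0$ be the graph of all pairs lying in a common copy.
Let $G$ consist of $G_0$ and the edges $x'x''$ for $x\in P\setminus C$.
Put
\[
  D=d_0(G)=d_0(G_0)+\sum_{x\in P\setminus C}2d(x,C).
\]
We may assume $D>0$.
We claim that for every $\eta\in(0,1)$ there is a price system on $\widetilde P$ whose distance $\tilde d$ satisfies
\begin{equation}\label{eq_claim}
   \tilde d\le d_0+\eta,\qquad \tilde d(G)\ge(1-\eta)D .
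\end{equation}
Letting $\eta\to0$ then gives $\tilde d=d_0$ on every edge of $G$, and letting $P$ grow proves the theorem, by (P5).

Suppose that the claim fails for some $\eta$.
Fix $\delta>0$ with $2\delta(|P|+\Delta(P))<\eta D/2$.
From now on $\pr$ denotes the pullback of the given system along the folding map $\widetilde P\to P$.

\smallskip\noindent\emph{Step 1: a cheap decomposition.}
Let $F$ be a spectral point on $\widetilde P$, and let $d_F$ be the distance of $\log F$.
Let $\lambda>0$ be the maximum of $d_F(e)/(d_0(e)+\eta)$ over all pairs $e$.
The system $\lambda^{-1}\log F$ satisfies the first condition in \eqref{eq_claim}, so $d_F(G)<(1-\eta)\lambda D$.
Put $N_e=\lceil N^{(1-\eta)D/(d_0(e)+\eta)}\rceil$.
Using the pair which attains $\lambda$, we see that
\[
   F(T_G(N))\le F\Bigl(\bigoplus_e\un{N_e}_e\Bigr),
\]
where the direct sum is taken on $\widetilde P$.
This holds for every $F$.

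Fix a large $N$, apply Theorem~\ref{thm_strassen}(1) to the restriction preorder, and expand the power of the direct sum.
For all large $s$ and $M=N^s$ we obtain
\[
   T:=T_G(M)=T_1+\dots+T_m,\qquad m\le M^\delta .
\]
Here each $T_a$ is a restriction of a product of bonds, and the sum of $d_0(e)\log N_e$ over these bonds is at most $(1-\eta/2)D\log M$.
Subdivide every bond between different copies at its optimal point of $C_0$.
Then $T_a$ is obtained from a product $Y_a'\boxtimes Y_a''$ by linear maps at the points of $C_0$ only, where $Y'_a$ is a tensor on the first copy, $Y''_a$ is a tensor on the second, and
\begin{equation}\label{eq_cost}
   \pr(Y_a')+\pr(Y_a'')\le(1-\eta/2)D\log M .
\end{equation}

\smallskip\noindent\emph{Step 2: permuting one half.}
Each leg of $T^{\boxtimes t}$ is a product of $t$ \emph{slots}.
For a permutation $\sigma$, let $\sigma T^{\boxtimes t}$ be the result of moving slot $i$ to position $\sigma(i)$, for all $i$, at every point $x''$ with $x\notin C$.
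Given any finite family of permutations $(\sigma_w)_{w\in I}$, put
\[
   \Theta=\sum_{w\in I}\Bigl(\bigotimes_{c\in C_0}e_w\Bigr)\boxtimes\sigma_wT^{\boxtimes t}.
\]
We claim that
\begin{equation}\label{eq_twist}
   \pr(\Theta)\le\Delta(C_0)\log|I|+t\bigl((1-\eta/2)D+2\delta\Delta(P)\bigr)\log M .
\end{equation}
Expand $T^{\boxtimes t}$ as the sum of $T_{a_1}\boxtimes\dots\boxtimes T_{a_t}$ over $a\in\{1,\dots,m\}^t$.
For a rearrangement $b$ of $a$, let $\Theta_{a,b}$ collect the terms of $\Theta$ with this $a$ and with those $w$ for which $b_{\sigma_w(i)}=a_i$ for all $i$.
Then $\Theta_{a,b}$ is a restriction of
\[
   \un{|I|}_{C_0}\boxtimes Y'_{a_1}\boxtimes\dots\boxtimes Y'_{a_t}\boxtimes Y''_{b_1}\boxtimes\dots\boxtimes Y''_{b_t}.
\]
Indeed, the map at $c\in C_0$ may depend on the value $w$ of the label, which it keeps.
It is zero if $w$ is not of the required kind.
Otherwise, for each $i$, it applies the map defining $T_{a_i}$ to the legs of the $i$-th factor $Y'$ and the $\sigma_w(i)$-th factor $Y''$.
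There are at most $m^{2t}$ pairs $(a,b)$, so \eqref{eq_cost} and (P1) give \eqref{eq_twist}.

\smallskip\noindent\emph{Step 3: extracting readings.}
For each $x\in P\setminus C$ fix a reading as in Lemma~\ref{lem_reading}, independently of $M$.
Take its largest power of dimension at most $\nu=\lfloor M/2\rfloor$, and use one copy at $x'$ and one at $x''$.
The product of all these tensors has the form
\[
   R=\sum_{\omega\in\Omega}\Bigl(\bigotimes_{c\in C_0}e_\omega\Bigr)\otimes\bigotimes_{x\in P\setminus C}u'_x(\omega)\otimes u''_x(\omega),
   \qquad u'_x(\omega),u''_x(\omega)\in\C^\nu,
\]
and, as $M\to\infty$,
\begin{equation}\label{eq_lower}
   \pr\bigl(R\boxtimes T_{G_0}(M)\bigr)\ge\Delta(C_0)\log|\Omega|+(D-2\delta|P|)\log M-O(1).
\end{equation}

Let $\gamma(\omega)$ be the tuple of $\nu\times\nu$ matrices $u'_x(\omega)u''_x(\omega)^{\mathsf T}$, for $x\in P\setminus C$.
These tuples generate a free abelian group of finite rank.
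Given $\theta\in(0,1)$, a large box $\cA$ in this group satisfies $|\cA\cap(\cA+\gamma(\omega))|\ge\theta|\cA|$ for all $\omega$.
Say that a pair $A,B\in\cA^t$ \emph{serves} a word $w\in\Omega^t$ if there is a permutation $\sigma_w$ with
\begin{equation}\label{eq_serve}
   w_{\sigma_w(i)}=w_i\quad\text{and}\quad B_{\sigma_w(i)}=A_i+\gamma(w_i)\qquad\text{for all } i.
\end{equation}

Let $I$ be a set of words served by one pair $A,B$, and form $\Theta$ as in Step 2.
The edges of $G_0$ split off as a factor $T_{G_0}(M)^{\boxtimes t}$.
Indeed, such an edge is permuted at both ends or at neither, unless one end lies in $C_0$; at that end $w$ is known and the same permutation can be applied.

On the edge $x'x''$ restrict each slot to $\C^{2\nu}$.
Apply the $\nu\times2\nu$ matrix $(-A_{i,x}\ \ 1)$ to slot $i$ at $x'$, and the matrix $(1\ \ B_{j,x}^{\mathsf T})$ to slot $j$ at $x''$.
These maps do not depend on $w$.
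They turn the bond between slot $i$ and slot $\sigma_w(i)$ into the matrix
\[
   B_{\sigma_w(i),x}-A_{i,x}=u'_x(w_i)\,u''_x(w_i)^{\mathsf T}.
\]
So slot $i$ at $x'$ holds $u'_x(w_i)$ and, by \eqref{eq_serve}, slot $j$ at $x''$ holds $u''_x(w_j)$.
Thus $\Theta$ restricts to the part of $(R\boxtimes T_{G_0}(M))^{\boxtimes t}$ in which the label lies in $I$.

\smallskip\noindent\emph{Step 4: covering all words.}
Fix $w$, and choose $A$ and $B$ uniformly at random.
The word is served if for each $\omega$ the multisets $\{A_i+\gamma(\omega)\}$ and $\{B_i\}$ agree, where $i$ runs over the $t_\omega$ positions with $w_i=\omega$.
A multiset $\tau$ of $t_\omega$ elements of $\cA\cap(\cA+\gamma(\omega))$ has the same probability $p_\tau$ on both sides.
There are at most $(t+1)^{|\cA|}$ such multisets, and $\sum_\tau p_\tau\ge\theta^{t_\omega}$.
By the Cauchy--Schwarz inequality, $\sum_\tau p_\tau^2\ge\theta^{2t_\omega}(t+1)^{-|\cA|}$.
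Hence $w$ is served with probability at least $\theta^{2t}(t+1)^{-|\cA||\Omega|}$.

It follows that $\Omega^t$ can be partitioned into $\theta^{-2t}e^{o(t)}$ sets, each served by one pair.
So $(R\boxtimes T_{G_0}(M))^{\boxtimes t}$ is a sum of that many restrictions of tensors $\Theta$, each with $|I|\le|\Omega|^t$.
Apply (P1) and \eqref{eq_twist}, divide by $t$, let $t\to\infty$, and then let $\theta\to1$.
We get
\[
   \pr\bigl(R\boxtimes T_{G_0}(M)\bigr)\le\Delta(C_0)\log|\Omega|+\bigl((1-\eta/2)D+2\delta\Delta(P)\bigr)\log M .
\]
For large $M$ this contradicts \eqref{eq_lower}, by the choice of $\delta$.
\end{proof}

\section{Unfolding Euclidean space}\label{sec_unfold}

Let $E=\R^J\oplus E_0$, where $E_0$ is the Euclidean space of finitely supported real sequences.
Fix unit vectors $a_1,\dots,a_m\in\R^J$ with $\langle a_\alpha,a_\beta\rangle\ge0$ for all $\alpha,\beta$, and real numbers $b_\alpha$.
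Put $h_\alpha(y)=b_\alpha-\langle a_\alpha,y\rangle$.

\begin{df}[The space $X_m$]
Let $X_m$ be the quotient of $\F_2^m\times E$ in which $(u,y)$ and $(v,y)$ are identified if $h_\alpha(y)\le0$ for every $\alpha$ with $u_\alpha\ne v_\alpha$.
The images of the sets $\{u\}\times E$ are called \emph{sheets}.
\end{df}

Thus $X_0=E$, and $X_m$ is the double of $X_{m-1}$ along $C=\{(u,y):h_m(y)\le0\}$.
To apply Theorem~\ref{thm_double} we must show that $C$ is rigid.
We have no formula for $\Delta$ on a set spread over several sheets.
Instead we use the spare directions $E_0$ to reduce to estimates for single points, with a loss that disappears as the number of directions grows.

\begin{lemma}\label{lem_rigid}
Suppose that a price system on $X_{m-1}$ induces the Euclidean distance on every sheet.
Then $C$ is rigid, and $d(x,C)=\max(h_m(x),0)$.
\end{lemma}

\begin{proof}
Let $C_0\subset C$ be finite and nonempty, and let $z$ be a point of an extension with $\Delta(C_0\cup\{z\})=\Delta(C_0)$.
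By Proposition~\ref{prop_convex}(2), we may take the extension to be a complete $\mathrm{CAT}(0)$ space $Y$.
Let $x\in X_{m-1}$, and let $w$ be a point lying on all sheets.
We will prove
\begin{equation}\label{eq_ball}
   d(x,z)\ge d(x,w)-\max_{c\in C_0}d(c,w).
\end{equation}
This suffices.
Indeed, a large multiple $w_0$ of $\sum_\alpha a_\alpha$ lies on all sheets, and so does $w=w_0+sa_m$ for $s\ge0$.
The distances on the right of \eqref{eq_ball} are Euclidean.
As $s\to\infty$ the right side tends to $h_m(x)-\max_ch_m(c)\ge h_m(x)$.
Taking $C_0=\{z\}\subset C$ gives $d(x,C)\ge h_m(x)$.
If $h_m(x)>0$, equality is attained by the orthogonal projection within a sheet through $x$.

To prove \eqref{eq_ball}, fix $k$ and a subspace $\R^k\subset E_0$ orthogonal to the $E$-coordinates of $x$, of $w$ and of all points of $C_0$.
It acts on $X_{m-1}$ by translations.

\smallskip\noindent\emph{Step 1: placing $z$ in a slab.}
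A midpoint convex function on $\R^k$ which is bounded above is constant.
By Proposition~\ref{prop_convex}(1), this applies to $v\mapsto\Delta(C_0+v)\le\sum_cd(c,w)$.
Put
\[
   K_v=\{y\in Y:\ \Delta((C_0+v)\cup\{y\})=\Delta(C_0)\}.
\]
These sets are closed, $K_v$ contains $C_0+v$, and $z\in K_0$.
By the same proposition, the midpoint of a point of $K_v$ and a point of $K_{v'}$ lies in $K_{(v+v')/2}$.
In particular each $K_v$ is convex, and $v\mapsto d(x+v,K_v)$ is midpoint convex and bounded.
It is therefore a constant $\rho\le d(x,z)$.

Let $z_v$ be the point of $K_v$ nearest to $x+v$.
By uniqueness of nearest points, $z_{(v+v')/2}$ is the midpoint of $z_v$ and $z_{v'}$.
Hence $d(z_v,z_{v+jv'})=j\,d(z_v,z_{v+v'})$ for all positive integers $j$.
The left side differs from $j|v'|$ by at most $2\rho$, so $v\mapsto z_v$ is an isometric embedding.
Its image and $w+\R^k$ bound a slab $\R^k\times[0,D]$.
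Choose coordinates in the slab with $w+v=(v,0)$, and write $z_0=(a,D)$.
Then
\begin{equation}\label{eq_D}
   D=d(z_0,w+\R^k)\ge d(x,w+\R^k)-\rho\ge d(x,w)-d(x,z).
\end{equation}
If $D=0$ we are done, so assume $D>0$.

\smallskip\noindent\emph{Step 2: $\Delta\ge W$ in the slab.}
Let $S$ be a finite subset of the slab and $o$ an interior point.
For $\lambda=2^{-j}$, Proposition~\ref{prop_convex}(1) gives $\Delta(o+\lambda(S-o))\le\lambda\Delta(S)$.
Pull back $\lambda^{-1}\pr$ along the homothety with centre $o$ and ratio $\lambda$.
By (P5), a subnet converges to a price system on all of $\R^{k+1}$ with the Euclidean distance.
By Theorem~\ref{thm_oai}(2), we get $\Delta(S)\ge W(S)$.

\smallskip\noindent\emph{Step 3: comparison.}
Let $B=\{w\pm Le_i: 1\le i\le k\}$, where $e_i$ is an orthonormal basis of $\R^k$.
For $h\ge0$ put
\[
   \varphi_L(h)=\sqrt{2\pi}\,\E\bigl(hg_0-L\|g\|_\infty\bigr)_+ ,
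\]
where $(g,g_0)$ is a standard Gaussian vector in $\R^k\times\R$.
This is the increase of $W(B)$ caused by adding a point at height $h$ above the centre of $B$.
For $c\in C_0$ the set $B\cup\{c\}$ lies in a sheet.
So Theorem~\ref{thm_oai}(2) gives $\Delta(B)=W(B)$ and $\Delta(B\cup\{c\})-\Delta(B)=\varphi_L(d(c,w))$.

For $z_0$, Step 2 gives
\[
  \Delta(B\cup\{z_0\})-\Delta(B)\ge\sqrt{2\pi}\,\E\bigl(Dg_0+\langle a,g\rangle-L\|g\|_\infty\bigr)_+\ge\varphi_L(D),
\]
because the middle term is an even convex function of $a$.
Since $z_0\in K_0$, Lemma~\ref{lem_submodular} shows that $\Delta(B\cup C_0\cup\{z_0\})=\Delta(B\cup C_0)$.
Using that lemma again, we obtain
\[
   \varphi_L(D)\le\Delta(B\cup C_0)-\Delta(B)\le\sum_{c\in C_0}\varphi_L(d(c,w)).
\]
Substitute $g=hy/L$ in the integral defining $\varphi_L(h)$.
By dominated convergence, as $L\to\infty$,
\[
   L^k\varphi_L(h)\longrightarrow h^{k+1}\,(2\pi)^{(1-k)/2}\int_{\R^k}\E\bigl(g_0-\|y\|_\infty\bigr)_+\,dy ,
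\]
and the integral is finite and positive.
Therefore $D\le|C_0|^{1/(k+1)}\max_cd(c,w)$.
Combine this with \eqref{eq_D} and let $k\to\infty$ to get \eqref{eq_ball}.
\end{proof}

Call a set $A\subset\{1,\dots,m\}$ \emph{orthogonal} if the vectors $a_\alpha$, $\alpha\in A$, are pairwise orthogonal.
For such $A$ and $u\in\F_2^m$, define $\Phi_{u,A}\colon E\to X_m$ by $\Phi_{u,A}(y)=(u+1_{A(y)},\bar y)$.
Here $A(y)=\{\alpha\in A:h_\alpha(y)<0\}$, and $\bar y$ is obtained by reflecting $y$ in the hyperplanes $h_\alpha=0$ for $\alpha\in A(y)$.
For $A=\emptyset$ this is the inclusion of a sheet.

\begin{thm}\label{thm_unfold}
There is a price system on $X_m$ for which all the maps $\Phi_{u,A}$ are isometric embeddings.
In particular, if $A$ is orthogonal and $b_\alpha>0$ for $\alpha\in A$, then
\begin{equation}\label{eq_distance}
   d\bigl((u,0),(u+1_A,0)\bigr)=2\Bigl(\sum_{\alpha\in A}b_\alpha^2\Bigr)^{1/2}.
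\end{equation}
\end{thm}

\begin{proof}
We use induction on $m$.
For $m=0$ apply Theorem~\ref{thm_oai}(1) and (P5).
For $m>0$, Lemma~\ref{lem_rigid} and Theorem~\ref{thm_double} give a price system on $X_m$.
If $m\notin A$, then $\Phi=\Phi_{u,A}$ maps into one copy of $X_{m-1}$, and it is isometric by induction.

Suppose $m\in A$.
By induction, $\Phi$ is isometric on each of the half-spaces $h_m\ge0$ and $h_m\le0$, so it is $1$-Lipschitz.
The other reflections preserve $h_m$.
Hence two points symmetric about the hyperplane $h_m=0$ go to the two copies $x'$, $x''$ of one point, and their distance $2h_m(x)$ is preserved.
So lines parallel to $a_m$ go to geodesic lines.
Any two of these are at bounded distance, so they bound a flat strip in a $\mathrm{CAT}(0)$ extension.
The squared distance between their points is then a quadratic polynomial in the two parameters.
It agrees with the Euclidean one when both points have $h_m\ge0$, hence always.

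Finally, the two points in \eqref{eq_distance} are the images of $0$ and of $2\sum_{\alpha\in A}b_\alpha a_\alpha$.
\end{proof}

\section{Failure of the flattening test}\label{sec_main}

It remains to choose the half-spaces.
Fix a large integer $q$ and put $k=\lceil\log q\rceil+1$, with the natural logarithm.
The coordinates of $\R^J$, where $J=kq$, are indexed by $\{1,\dots,k\}\times\Z/q$.
The $m=q^2$ half-spaces are indexed by pairs $\alpha=(\ell,t)\in\{1,\dots,q\}\times\Z/q$.
Those with a given $\ell$ form the \emph{row} $A_\ell$.
Given elements $y_{\ell,i}\in\Z/q$, attach to $\alpha$ the set of coordinates
\[
   \Gamma(\ell,t)=\{(i,y_{\ell,i}+t):1\le i\le k\}.
\]
The sets in each row partition the coordinates.
For a set $B$ of indices put $\Gamma(B)=\bigcup_{\alpha\in B}\Gamma(\alpha)$.
We need a standard expansion estimate.

\begin{lemma}\label{lem_expand}
The $y_{\ell,i}$ can be chosen so that $|\Gamma(B)|\ge ks/20$ whenever $B$ meets $s$ rows.
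\end{lemma}

\begin{proof}
Choose them independently and uniformly.
It is enough to consider sets $B$ with one element in each of $s\ge1$ rows, and there are at most $q^{2s}$ of these.
Put $p=\lfloor ks/20\rfloor$; if $p=0$ there is nothing to prove.
By the inequality of arithmetic and geometric means, $\Gamma(B)$ lies in a given set of size $p$ with probability at most $(p/kq)^{ks}$.
There are at most $(ekq/p)^p$ such sets, and $p/kq\le1/20$.
So $|\Gamma(B)|\le p$ with probability at most $e^{ks/20}20^{-19ks/20}\le e^{-2ks}$.
Finally, $\sum_{s\ge1}q^{2s}e^{-2ks}\le\sum_{s\ge1}e^{-2s}<1$.
\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Take $a_\alpha=1_{\Gamma(\alpha)}/\sqrt k$ and $b_\alpha=1/\sqrt k$.
Give $U=\F_2^m$ the price system of Theorem~\ref{thm_unfold}, by placing $u$ at $(u,0)$.
For a coordinate $j$, let $S_j=\{\alpha:j\in\Gamma(\alpha)\}$, a set of size $q$.
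Define two Cayley graphs on $U$, with multiple edges.
\begin{itemize}
\item The graph $H$ has, for each $j$, all nonzero vectors supported in $S_j$ as generators.
\item The graph $G$ has the generators $1_{A_\ell}$, each with multiplicity $k2^q$.
\end{itemize}
The graph $H$ is connected, and $|E(H)|\le|E(G)|=2^{m-1}kq2^q$.

First we compare cuts.
The characters of $U$ are indexed by sets $B$ of indices, and they diagonalise the Laplacians of both graphs.
The eigenvalue for $H$ is $2^q|\Gamma(B)|$, since the character is nontrivial on $\F_2^{S_j}$ exactly when $j\in\Gamma(B)$.
If $B$ meets $s$ rows, the eigenvalue for $G$ is at most $2ks2^q$.
By Lemma~\ref{lem_expand} this is at most $40$ times the eigenvalue for $H$.
Evaluating the two quadratic forms on indicator functions gives $\cut_G\le40\cut_H$.

Next we compare lengths.
If $v$ is supported in $S_j$, then $(u,e_j)=(u+v,e_j)$ in $X_m$, because $h_\alpha(e_j)=0$ for $\alpha\in S_j$.
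This point is at distance $1$ from both $(u,0)$ and $(u+v,0)$.
So every edge of $H$ has length at most $2$.
Each row is orthogonal, so by \eqref{eq_distance} every edge of $G$ has length $2\sqrt{q/k}$.
Thus $d(G)\ge\sqrt{q/k}\,d(H)$ and $d(G)>0$.

Let $H_n$ be the graph given by Lemma~\ref{lem_reduction}.
Then (1) holds, and $\TT(r,n)\subset\TNS(H_n,r')$ forces $r'\ge r^{\sqrt{q/k}}$.
Since $\log_2n=q^2+O(q)$, the exponent is at least $c(\log n)^{1/4}(\log\log n)^{-1/2}$.
\end{proof}

The graphs of Proposition~\ref{prop_five} form the classical example of Okamura and Seymour \cite{OS}.
They need only one half-space.

\begin{proof}[Proof of Proposition~\ref{prop_five}]
If $S$ contains $i$ vertices of the edge and $j$ vertices of the triangle, then $\cut_H(S)-\cut_G(S)=(i-j)(i-j+1)\ge0$.

The space $X_1$ consists of three half-spaces with a common boundary.
By Theorem~\ref{thm_unfold}, the union of any two of them is Euclidean.
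Fix a boundary point $o$.
Place the vertices of the triangle at distance $1$ from $o$ along the three normals.
Place the ends of the edge in the boundary, on opposite sides of $o$ and at distance $1/3$ from it.
Then $d(G)=6+2/3$ and $d(H)=2\sqrt{10}$.
The ratio is $\sqrt{10}/3$, and \eqref{eq_obstruction} completes the proof.
\end{proof}

\begin{rem}
The worst loss of the flattening test for two graphs on $n$ vertices, measured in the exponent for large $r$, lies between $(\log n)^{1/4-o(1)}$ and $O(\log n)$.
We do not know its exact order.
Nor do we know whether the converse of Theorem~\ref{thm_oai}(3) holds, that is, whether every $\mathrm{CAT}(0)$ metric comes from a price system.
\end{rem}

\begin{thebibliography}{WCLG}

\bibitem[AR]{AR} Y.~Aumann and Y.~Rabani, \emph{An $O(\log k)$ approximate min-cut max-flow theorem and approximation algorithm}, SIAM J. Comput. 27 (1998), 291--301.

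\bibitem[BBM]{BBM} W.~Buczy\'nska, J.~Buczy\'nski and M.~Micha{\l}ek, \emph{The Hackbusch conjecture on tensor formats}, J. Math. Pures Appl. 104 (2015), arXiv:1501.01120.

\bibitem[BH]{BH} M.~Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem[Bol]{Bol} B.~Bollob\'as, \emph{The isoperimetric number of random regular graphs}, European J. Combin. 9 (1988), 241--244.

\bibitem[Buc]{Buc} W.~Buczy\'nska, \emph{The Hackbusch conjecture on tensor formats -- part two}, arXiv:1802.00222.

\bibitem[CVZ]{CVZ} M.~Christandl, P.~Vrana and J.~Zuiddam, \emph{Universal points in the asymptotic spectrum of tensors}, J. Amer. Math. Soc. 36 (2023), 31--79.

\bibitem[GH]{GH} S.~Garz\'on Mora and C.~Haase, \emph{Containments of tensor network varieties}, arXiv:2601.19805.

\bibitem[Hac]{Hac} W.~Hackbusch, \emph{Tensor spaces and numerical tensor calculus}, Springer, 2012.

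\bibitem[LLR]{LLR} N.~Linial, E.~London and Y.~Rabinovich, \emph{The geometry of graphs and some of its algorithmic applications}, Combinatorica 15 (1995), 215--245.

\bibitem[LQY]{LQY} J.~M.~Landsberg, Y.~Qi and K.~Ye, \emph{On the geometry of tensor network states}, Quantum Inf. Comput. 12 (2012), 346--354.

\bibitem[OAI1]{OAI1} OpenAI, \emph{An upper bound of $9/4$ for the matrix multiplication exponent}, preprint, 2026, github.com/openai/math.

\bibitem[OAI2]{OAI2} OpenAI, preprint on Euclidean tensor geometry, 2026. Statements and theorem numbers are quoted after \cite{ZRL} and \cite{WCLG}.

\bibitem[OS]{OS} H.~Okamura and P.~D.~Seymour, \emph{Multicommodity flows in planar graphs}, J. Combin. Theory Ser. B 31 (1981), 75--81.

\bibitem[Str]{Str} V.~Strassen, \emph{The asymptotic spectrum of tensors}, J. Reine Angew. Math. 384 (1988), 102--152.

\bibitem[WCLG]{WCLG} Z.~Wang, Y.~Cao, H.~Li and X.-S.~Gao, \emph{Three-block bounds for the asymptotic rank of weighted graph tensors}, arXiv:2611.37796.

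\bibitem[WZ]{WZ} A.~Wigderson and J.~Zuiddam, \emph{Asymptotic spectra: theory, applications, and extensions}, 2026.

\bibitem[YL]{YL} K.~Ye and L.-H.~Lim, \emph{Tensor network ranks}, arXiv:1801.02662.

\bibitem[ZRL]{ZRL} Z.~Zhu, J.~Ren and Q.~Liu, \emph{Sharp two-cut trade-offs and three-cut separations for restricted partition rank}, arXiv:2612.31998.

\bibitem[ZY]{ZY} Z.~Zhang and R.~W.~Yeung, \emph{On characterization of entropy function via information inequalities}, IEEE Trans. Inform. Theory 44 (1998), 1440--1452.

\end{thebibliography}
\end{document}
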